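\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{contador}
\newtheorem{teo}[contador]{Theorem}
\newtheorem{lem}[contador]{Lemma}
\newtheorem{corol}[contador]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\g}{\gamma}
\newcommand{\vf}{\varphi}

\title{Integrable diffeomorphisms and their flows\\
through a single Jacobian formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a diffeomorphism of an open subset of $\R^n$ with $n-1$ first
integrals, and let $\mu$ solve $\mu\circ F=(\det DF)\,\mu.$ A theorem of
Cima, Gasull and Ma\~nosa says that, on the regular orbits of an associated
vector field, an iterate of $F$ is conjugate to a rotation or a translation.
We give a short proof, obtained by substituting three functions in the
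formula that defines the field. The original proof tacitly assumes that the
orbit is a whole connected component of its level set. We show that the
statement is false without an assumption of this kind, and we prove it in a
form that also covers components made of finitely many orbits, with an
optimal bound for the iterate.
\end{abstract}

\noindent{\sl Mathematics Subject Classification:} 37C05, 37C27, 37E10, 39A20.

\noindent{\sl Keywords:} Integrable maps, Lie symmetries, Jacobian
determinants, rotation number.

\section{Introduction}

The Lyness map $F(x,y)=(y,(a+y)/x),$ $a>0,$ preserves a family of ovals
surrounding its fixed point in the first quadrant. Zeeman \cite{Z} proved by
algebraic geometry that it acts as a rotation on each of them, and
conjectured that the rotation number is monotone. To settle this conjecture,
Beukers and Cushman \cite{BC} realized $F,$ oval by oval, as a time shift
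along the solutions of a differential equation. Cima, Gasull and Ma\~nosa
\cite{CGM} extended that construction to any dimension. The purpose of this
note is to simplify the proof of their result. We first fix the notation.

Throughout, $\U\subset\R^n$ is open, $n\ge2,$ and $F$ is a
$\mathcal C^1$ diffeomorphism of $\U$ onto itself. For a $\mathcal C^1$
vector field $X$ on $\U,$ we write $\vf(\cdot,p):I_p\to\U$ for the maximal
solution of $\dot x=X(x)$ starting at $p,$ and $\g_p$ for its image. The
orbit $\g_p$ is {\it regular} if $X(p)\ne0.$ Regular orbits carry their usual
structure of immersed curves. Following \cite{CGM}, we say that $F$ satisfies
\begin{itemize}
\item {\it condition $X$} if $X\circ F=DF\cdot X;$
\item {\it condition $\mu$}, for a function $\mu:\U\to\R,$ if
$\mu\circ F=(\det DF)\,\mu.$
\end{itemize}
In the first case $X$ is also called a Lie symmetry of $F,$ see \cite{HBQC}.
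The first result contains \cite[Thm.~1]{CGM}.

\begin{teo}\label{main1}
If $F$ satisfies condition $X,$ then it permutes the orbits of $X.$ If
moreover $F(p)=\vf(\tau,p)$ for some $\tau\in I_p,$ then $F(\g_p)=\g_p$ and:
\begin{itemize}
\item[(a)] when $X(p)=0,$ the point $p$ is fixed by $F;$
\item[(b)] when $\g_p$ is periodic with minimal period $T>0,$ the map
$F|_{\g_p}$ is conjugate to the rotation with rotation number $\tau/T;$
\item[(c)] otherwise, $F|_{\g_p}$ is conjugate to a translation of $\R.$
\end{itemize}
\end{teo}

In cases (b) and (c), $F$ is called {\it translation-like} on $\g_p.$

Now let $V=(V_1,\ldots,V_{n-1})$ be a $\mathcal C^1$ map of first integrals,
that is, $V\circ F=V.$ Put
\begin{equation}\label{field}
X_\mu=\mu\Big(-\frac{\partial V_1}{\partial x_2},
\frac{\partial V_1}{\partial x_1}\Big)\ \ \mbox{if } n=2,\qquad
X_\mu=\mu\,\nabla V_1\times\cdots\times\nabla V_{n-1}\ \ \mbox{if } n>2.
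\end{equation}
As in \cite{CGM}, this field is assumed to be $\mathcal C^1.$ The functional
independence of the $V_j$ will not be needed. The main theorem is the
following.

\begin{teo}\label{main2}
Let $F$ satisfy $V\circ F=V$ and condition $\mu.$ Let $\g_p$ be a regular
orbit of $X_\mu,$ and let $K$ be the connected component containing $p$ of
$L=\{x\in\U\,|\,V(x)=V(p)\}.$ Assume that $L$ has $M<\infty$ connected
components.
\begin{itemize}
\item[(a)] If $K=\g_p,$ which is the case whenever $X_\mu$ has no zeros on
$K,$ then for some $1\le m\le M$ the map $F^m$ leaves $\g_p$ invariant and is
translation-like on it.
\item[(b)] More generally, if $K$ contains exactly $k<\infty$ regular orbits,
the same holds for some $1\le m\le kM.$
\item[(c)] With no finiteness assumption, every iterate $F^m$ with
$F^m(p)\in\g_p$ leaves $\g_p$ invariant and is translation-like on it.
\end{itemize}
\end{teo}

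The relation with \cite[Thm.~2]{CGM} needs a comment (we refer to the arXiv
version). That theorem gives the conclusion of (a) for every regular orbit,
and its proof takes for granted that $\g_p$ is a component of $L.$ If this is
understood as part of the word ``regular'', the theorem is exactly (a). If
``regular'' only means $X_\mu(p)\ne0,$ it is false: in Example 1 the bound
$m\le M$ fails, and in Example 2 no $m$ exists, although $V$ has no critical
points. By (b) and (c), nothing that is true in the literal statement is
lost, since the invariance of $\g_p$ always implies the dynamical conclusion.
Example 3 shows that the bound $kM$ is attained for all $k$ and $M.$

In the usual applications the hypotheses are easy to check.

\begin{corol}\label{coro}
Let $F$ satisfy $V\circ F=V$ and condition $\mu,$ and let $\g_p$ be a regular
orbit of $X_\mu.$
\begin{itemize}
\item[(i)] If $M<\infty,$ and $\mu\ne0$ and $\operatorname{rank}DV=n-1$
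everywhere on $K,$ the conclusion of Theorem~\ref{main2}(a) holds.
\item[(ii)] Suppose that $\U$ is semialgebraic, that $V$ is rational, and
that $\mu$ is rational or a function of $V,$ with no poles in $\U.$ Then some
$F^m,$ $m\ge1,$ is translation-like on $\g_p,$ even if $V(p)$ is a critical
value.
\end{itemize}
\end{corol}

In \cite{CGM}, condition $X_\mu$ is reached through a lemma on the action of
matrices on cross products, a computation with Cramer's rule and the
transformation law of the gradients (Lemmas 10 and 11 and Theorem 12 there).
The dynamical part uses three more auxiliary results (Lemma 5 and
Propositions 6 and 8). Here all of this is replaced by one lemma and the
uniqueness of solutions. The lemma consists of substituting $V_j,$ $F_i$ and
$x_i$ in formula \eqref{key} below. The last substitution also supplies the
step that is left unproved in \cite{CGM}.

The ingredients are classical. The right-hand side of \eqref{key} is a Nambu
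bracket \cite{N}. Byrnes, Haggar and Quispel \cite{BHQ} built an invariant
Poisson structure from an invariant volume and $n-2$ integrals, and
Lemma~\ref{three}(ii) is the same principle with one more integral. That a
map commuting with a flow is a shift on each invariant orbit, and that orbits
are open in regular level sets, are the ideas behind the Liouville--Arnold
theorem \cite[\S49]{A} and its version for symplectic maps \cite{V}; see also
\cite{ZND} for the planar rotation number. The closest recent work we know is
Yagasaki's \cite[Thm.~4.1]{Y}. It allows several commuting fields, but it
assumes that they are given, with flows defined for all time, and that the
level set is connected and regular. Our contribution is the reduction of the
whole proof to \eqref{key}, with no use of tensors or of completeness of the
flow, together with the corrected statement and its sharp bound.

Section \ref{prel} contains the lemma, Section \ref{mr} the proofs of the
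results above, and Section \ref{exem} the examples.

\section{Preliminary results}\label{prel}

Write $X=X_\mu.$ For a $\mathcal C^1$ function $h:\U\to\R,$ let $D(h,V)$ be
the square matrix with rows $\nabla h,\nabla V_1,\ldots,\nabla V_{n-1}.$ The
cross product is defined by
$u\cdot(w_1\times\cdots\times w_{n-1})=\det(u,w_1,\ldots,w_{n-1}).$ So
\eqref{field} says that, for every $h,$
\begin{equation}\label{key}
\nabla h\cdot X=\varepsilon\mu\,\det D(h,V),
\end{equation}
where $\varepsilon=-1$ if $n=2$ and $\varepsilon=1$ if $n>2.$

\begin{lem}\label{three}
Let $F$ satisfy $V\circ F=V$ and condition $\mu.$ Then:
\begin{itemize}
\item[(i)] each orbit of $X$ lies in a level set of $V;$
\item[(ii)] $F$ satisfies condition $X;$
\item[(iii)] each regular orbit is open in its level set.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take $h=V_j.$ The determinant has two equal rows, so
$\nabla V_j\cdot X=0.$

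(ii) Take $h=F_i,$ the $i$-th component of $F.$ Since
$(F_i,V)=(x_i,V)\circ F,$ the chain rule and condition $\mu$ give
\[
\nabla F_i\cdot X
=\varepsilon\mu\,(\det DF)\,\big(\det D(x_i,V)\big)\circ F
=\big(\varepsilon\mu\det D(x_i,V)\big)\circ F=X_i\circ F.
\]

(iii) Let $q$ be a point of a level set $L$ with $X_i(q)\ne0,$ and take
$h=x_i.$ Then $\det D(x_i,V)(q)\ne0.$ By the inverse function theorem, $x_i$
is injective on $L\cap W$ for some open neighbourhood $W$ of $q.$ As
$\dot x_i\ne0$ at $q,$ the function $x_i$ maps a short open arc
$\alpha\subset L\cap W$ of $\g_q$ through $q$ onto an open interval $J.$ By
injectivity, $\alpha=L\cap W\cap\{x_i\in J\},$ which is open in $L.$
\end{proof}

\section{Proof of the main results}\label{mr}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
Let $c=\vf(\cdot,p).$ Then $(F\circ c)'=DF(c)\,X(c)=X(F\circ c),$ so $F$
sends solutions to solutions. So does $F^{-1},$ which also satisfies
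condition $X.$ Hence $F$ sends maximal solutions to maximal solutions, and it
permutes the orbits.

If $F(p)=c(\tau),$ then $F\circ c$ and $c(\cdot+\tau)$ are maximal solutions
with the same initial value. Therefore
\begin{equation}\label{shift}
I_p=I_p-\tau\qquad\mbox{and}\qquad F(c(t))=c(t+\tau)\quad\mbox{for all }
t\in I_p.
\end{equation}
This gives $F(\g_p)=\g_p$ and (a). In case (b), $c$ induces a diffeomorphism
$\R/T\Z\to\g_p,$ and \eqref{shift} is the conjugacy. In case (c),
$c:I_p\to\g_p$ is a diffeomorphism. If $\tau\ne0,$ then $I_p=I_p-\tau$ forces
$I_p=\R,$ and \eqref{shift} is again the conjugacy. If $\tau=0,$ then
$F|_{\g_p}$ is the identity, which is conjugate to the zero translation.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
By Lemma \ref{three}(ii) and the chain rule, all the iterates of $F$ satisfy
condition $X_\mu.$ Thus (c) is Theorem \ref{main1} applied to $F^m.$

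The homeomorphism $F|_L$ permutes the $M$ components of $L,$ so $F^a(K)=K$
for some $1\le a\le M.$ By Lemma \ref{three}(i), $K$ is a union of orbits,
and by Theorem \ref{main1}, $F^a$ permutes the $k$ regular ones. So
$F^{ab}(\g_p)=\g_p$ for some $1\le b\le k,$ and (b) follows from (c) with
$m=ab.$

If $K=\g_p,$ then $k=1,$ which gives (a). Finally, if $X_\mu$ has no zeros on
$K,$ then by Lemma \ref{three}(iii) the orbits partition the connected set
$K$ into open subsets, so $K=\g_p.$
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{coro}]
In case (i), $X_\mu$ has no zeros on $K.$ In case (ii), $\mu$ is rational or
constant on $L,$ so $L$ and $L\cap\{X_\mu\ne0\}$ are semialgebraic. A
semialgebraic set has finitely many connected components
\cite[Thm.~2.4.5]{BCR}. By Lemma \ref{three}(iii), the components of the
second set are the regular orbits contained in $L.$ Hence $M$ and $k$ are
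finite, and Theorem \ref{main2}(b) applies.
\end{proof}

\section{Examples}\label{exem}

\subsection{Two dimensional examples}

\noindent{\bf EXAMPLE 1 (Gumowski--Mira map).} On $\R^2$ consider
\[
F(x,y)=\Big(y,-x+\frac{\beta y}{1+y^2}\Big),\qquad
V(x,y)=x^2y^2+x^2+y^2-\beta xy,
\]
see \cite{GM} and \cite[Ex.~2]{CGM}. We have $V\circ F=V$ and $\det DF=1,$ so
we may take $\mu=1.$ Let $\beta<-2$ and $L=\{V=0\}.$ In polar coordinates,
with $s=\cos\theta\sin\theta,$ the set $L\setminus\{0\}$ is given by
\[
r^2=(\beta s-1)/s^2,\qquad \beta s>1.
\]
It consists of two loops, in the open second and fourth quadrants, whose ends
tend to the origin. So $L$ is a figure eight and $M=1.$ On the loops,
$xV_x+yV_y=2V+2x^2y^2>0.$ Hence each loop is a regular orbit, and $k=2.$

The first coordinate of $F(x,y)$ is $y,$ so $F$ exchanges the loops. The
least $m$ is therefore $2=kM>M.$ By Theorem \ref{main2}(b), $F^2$ is
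conjugate to a translation on each loop.

\medskip

\noindent{\bf EXAMPLE 2.} On $\R^2$ take
\[
F(x,y)=(x+1,y),\qquad V(x,y)=y,\qquad \mu(x,y)=\sin 2\pi x.
\]
Condition $\mu$ holds, $V$ has no critical points, and its level sets are
lines, so $M=1.$ The field is $X_\mu=(-\sin2\pi x,0).$ Its regular orbit
$(0,1/2)\times\{0\}$ is not invariant by any $F^m$ with $m\ge1.$ Thus the
assumption $k<\infty$ cannot be removed from Theorem \ref{main2}(b).

\subsection{A four dimensional example}

\noindent{\bf EXAMPLE 3.} Fix integers $k,M\ge1.$ On $\R^4=\C^2$ take
\[
F(z,w)=\big(e^{2\pi i/M}z,\,e^{2\pi i/(kM)}w\big),\quad
V=\big(\operatorname{Re}z^M,\operatorname{Im}z^M,|w|^2\big),\quad
\mu=|w^k-z|^2.
\]
Both $V$ and $\mu$ are invariant by $F,$ and $\det DF=1,$ so condition $\mu$
holds. The level set $L=\{z^M=1,\ |w|=1\}$ is formed by $M$ circles, on which
$DV$ has rank $3.$ The zeros of $\mu$ cut each circle into $k$ equal arcs,
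and these are the regular orbits in $L.$

The map $F^m$ preserves one of the circles only if $m=bM$ for an integer $b.$
It then rotates that circle by the angle $2\pi b/k,$ so it preserves one of
the arcs only if $k$ divides $b.$ Hence the least $m$ is exactly $kM.$

\end{document}
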